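\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\BBig}{Big}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
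\newcommand{\X}{\mathcal X}

\begin{document}
\title[Birational automorphisms of ample Calabi--Yau complete intersections]
{Birational automorphism groups and effective cones of Calabi--Yau complete
intersections of ample divisors in products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the birational automorphism group of every smooth Calabi--Yau
complete intersection of ample divisors in a product of projective spaces, in
dimension at least three, and we prove the Kawamata--Morrison cone conjecture
for it. This removes both the generality assumption and the bound on the
codimension from a theorem of Y\'a\~nez. The results also hold with
$\Q$-factorial terminal singularities. For a general member we show that the
automorphism group is trivial, and we give an explicit fundamental domain for
the action of the birational automorphism group on the whole effective cone.
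\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We work over $\C$. A Calabi--Yau manifold is a smooth projective variety $X$
with trivial canonical bundle and $H^1(X,\O_X)=0$. Its nef and movable cones
may have infinitely many extremal rays. The following conjecture predicts that
symmetries are the only reason for this.

\begin{conjecture}[\cite{Mor93}, \cite{Kaw97}]\label{conj}
Let $X$ be a Calabi--Yau manifold.
\begin{enumerate}
\item[(a)] $\Aut(X)$ has a rational polyhedral fundamental domain on
$\Nef(X)\cap\Eff(X)$.
\item[(b)] $\Bir(X)$ has a rational polyhedral fundamental domain on
$\Mov^e(X):=\Mov(X)\cap\Eff(X)$.
\end{enumerate}
\end{conjecture}

Let $\P=\P^{n_1}\times\dots\times\P^{n_l}$ with $l\ge2$, and let $H_a$ be the
hyperplane class of the $a$-th factor. Fix ample classes
$D_k=\sum_a c_{ka}H_a$, $1\le k\le m$, with $\sum D_k=-K_\P$. Throughout,
$X\subset\P$ is a complete intersection of divisors in these classes, of
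dimension $d=\sum n_a-m\ge3$, and $h_a=H_a|_X$. Ampleness forces $n_a\ge m-1$
for all $a$. Put
\[
I=\{a\mid n_a=m-1\},\qquad J=\{a\mid n_a=m\},\qquad r=|I|,\qquad s=|J|.
\]
We write $A^{*s}$ for the free product of $s$ copies of a group $A$. Extending
the work of Cantat and Oguiso \cite{CO15} on hypersurfaces in $(\P^1)^l$,
Y\'a\~nez proved the following.

\begin{theorem}[{\cite[Theorem 1.3]{Yan}}]\label{thmY}
Suppose that $I=\emptyset$ and that $X$ is general. Then $\Aut(X)$ is finite
and acts trivially on $N^1(X)$, $\Bir(X)=\Aut(X)\cdot(\Z/2\Z)^{*s}$, and
$\Nef(X)$ is a fundamental domain for $\Bir(X)$ on $\Mov^e(X)$.
\end{theorem}

This leaves open the case $I\neq\emptyset$ \cite[Remark 3.10]{Yan}, the
triviality of $\Aut(X)$ \cite[Remark 3.4]{Yan}, and the special members of each
family. We settle all three. For $r\geq 0$ let
\[
\Delta_r=\big\langle\, t_{ab},\ 1\le a<b\le r \ \big|\ t_{ab}^2=1,\
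(t_{ab}t_{bc}t_{ac})^2=1\text{ for }a<b<c\,\big\rangle .
\]

\begin{theorem}\label{thmA}
Let $X$ be general, with no restriction on $m$. Then:
\begin{enumerate}
\item[(a)] $\Aut(X)$ is trivial.
\item[(b)] $\Bir(X)\simeq\Z^{*\binom r2}*(\Z/2\Z)^{*s}$ if $m\ne2$, and
$\Bir(X)\simeq\Delta_r*(\Z/2\Z)^{*(r+1)s}$ if $m=2$.
\item[(c)] Put $e_{ik}=(-K_\P-D_k-mH_i)|_X$. The cone
\[
\Pi=\cone\big(h_1,\dots,h_l;\ e_{ik}\ \text{ for } i\in I,\ 1\le k\le m\big)
\]
is a fundamental domain for $\Bir(X)$ on $\Eff(X)$. The cone $\Pi\cap\Mov(X)$
is rational polyhedral and is a fundamental domain on $\Mov^e(X)$.
\end{enumerate}
\end{theorem}

To treat an arbitrary $X$ we use three kinds of birational maps, constructed in
Section~\ref{secCI}.
\begin{itemize}
\item There are varieties $X_u$ for $u\in\{0\}\cup I$, with $X_0=X$, and
determinantal birational maps $\varphi_{uv}\colon X_u\dashrightarrow X_v$.
\item For $j\in J$, forgetting the $j$-th factor has degree two on $X$. This
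gives an involution $\iota_j$.
\item If $m=2$, $i\in I$ and $j\in J$, then $X_i$ has an elliptic fibration
with a rational section over $\prod_{a\ne i,j}\P^{n_a}$. Inversion on the
fibres is an involution $\epsilon_{ij}$ of $X_i$.
\end{itemize}
Join $u$ to $v$ when $\varphi_{uv}$ is a flop, and let $G$ be the connected
component of $0$ in the resulting graph. Let $\pi(G)$ be $\pi_1(G,0)$ if
$m\neq 2$, and its quotient by the squares of all triangles of $G$ if $m=2$.
Let $\nu$ be the number of involutions $\iota_j$ and $\epsilon_{ij}$, with
$i\in G$, that are not biregular. Let $\Gamma\subset\Bir(X)$ be the group of
all composites of these flops and these $\nu$ involutions that start and end at
$X_0$. For each vertex $u$ of $G$ fix a composite
$\alpha_u\colon X\dashrightarrow X_u$ of flops along a path in $G$, with
$\alpha_0=\mathrm{id}$.

\begin{theorem}\label{thmB}
Let $X$ be any complete intersection as above with $\Q$-factorial terminal
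singularities, for instance any smooth one. Then:
\begin{enumerate}
\item[(a)] $\Nef(X)=\cone(h_1,\dots,h_l)$, and $\Aut(X)$ is a finite subgroup
of $\Aut(\P)$.
\item[(b)] $\Gamma\simeq\pi(G)*(\Z/2\Z)^{*\nu}$. Every element of $\Bir(X)$ is
uniquely of the form $\theta\circ\alpha_u\circ\gamma$, where $\gamma\in\Gamma$,
$u\in G$, and $\theta\colon X_u\to X$ is an isomorphism. Unless all the classes
$D_k$ are equal, only $u=0$ occurs, so that $\Bir(X)=\Aut(X)\cdot\Gamma$.
\item[(c)] Conjecture \ref{conj} holds for $X$. Up to isomorphism $X$ has
finitely many minimal models, and their nef cones are rational polyhedral.
\end{enumerate}
\end{theorem}

The closest earlier results concern general $X\subset(\P^n)^l$ with $m=n+1$.
Wang \cite{Wang} constructed the models $X_u$ in that case and proved
Conjecture \ref{conj}. Hoff, Stenger and Y\'a\~nez \cite{HSY} then found the
fundamental domain. They computed $\Bir(X)$ up to a finite group for $n\ge2$,
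and showed that $\Aut(X)=1$ for very general $X$ when $n,l\ge3$. For examples
with $I\ne\emptyset$, mostly of Picard number two, see \cite{HT18},
\cite{BCLR1}, \cite{BCLR2}, and the papers of Lai--Wang and Ito--Lai--Wang
cited in \cite{HSY}. Generic triviality of $\Aut(X)$ was known for very general
hypersurfaces in $(\P^1)^l$ \cite{CO15} and in a single projective space
\cite{CPZ}. For smooth threefolds, Lutz \cite{Lutz} proved that Conjecture
\ref{conj} is invariant under deformation.

When $I\neq\emptyset$ and the $D_k$ are not all equal, the $X_u$ need not
exhaust the minimal models of $X$, and $X$ may carry divisors that are not
movable. We therefore do not follow nef cones from flop to flop. Instead we
tile by the effective cones of the toric varieties that contain the $X_u$.

Section \ref{secPrelim} constructs the maps and the cones. Section \ref{secAut}
proves Theorem \ref{thmA}(a) by degenerating to a member with canonical
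singularities. Section \ref{secBir} proves part (b) of both theorems, and
Section \ref{secMov} proves part (c). Section \ref{secApp} lists the groups in
dimension three.

\section{Preliminaries}\label{secPrelim}

\subsection{Cones and discrete groups}

Let $L$ be a lattice and $C\subset L_\R$ an open convex cone containing no
line. Write $C^+$ for the convex hull of the rational points of $\overline C$.

\begin{theorem}[{\cite[Theorem 3.8, Proposition 4.1, Application 4.14]{Loo}}]
\label{thmLoo}
Let $A\subset GL(L)$ be a group preserving $C$, and let $K,K'\subset C^+$ be
rational polyhedral cones.
\begin{enumerate}
\item There are only finitely many sets of the form $gK\cap K'$ with $g\in A$.
\item If $A\cdot K\supset C$, then $A\cdot K=C^+$, and $A$ has a rational
polyhedral fundamental domain on $C^+$.
\end{enumerate}
\end{theorem}

\subsection{Calabi--Yau varieties}

In this paper a projective variety is \emph{minimal} if it is $\Q$-factorial
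and terminal with trivial canonical bundle. A birational map between minimal
varieties is an isomorphism in codimension one and a composite of flops
\cite{Kaw08}. It is an isomorphism if it pulls back some ample class to an
ample class. The interior of the movable cone is covered by the nef cones of
the minimal models, and their ample cones are dense in it \cite{BCHM}.

An effective $\R$-divisor is \emph{abundant} if its Iitaka dimension $\kappa$
equals Nakayama's numerical dimension $\kappa_\sigma$. Both depend only on its
support.

\begin{theorem}[{\cite[Theorem 1.2]{HH}, \cite[Theorem 5.1]{MZ}}]\label{thmMMP}
Let $\X\to T$ be a projective morphism with connected fibres between normal
quasi-projective varieties, with $K_\X\sim0$. Let $\mathcal P$ be a rational
polytope of effective divisors $B$ such that $(\X,B)$ is klt and $B$ is
abundant on a very general fibre. Then each $(\X,B)$ has a good minimal model
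over $T$. Moreover, $\mathcal P$ is a finite union of rational polytopes such
that the ample model over $T$ is constant on the relative interior of each.
\end{theorem}

The next lemma is a standard form of the Matsusaka--Mumford theorem \cite{MM}.

\begin{lemma}\label{lemSep}
Let $\X,\X'$ be flat projective families over a smooth pointed curve $(T,0)$.
Assume that the fibres are varieties with canonical singularities and trivial
canonical bundle. Then every birational map $g\colon\X\dashrightarrow\X'$ over
$T$ restricts to a birational map between the central fibres.
\end{lemma}

\begin{proof}
The pairs $(\X,\X_0)$ and $(\X',\X'_0)$ are plt by inversion of adjunction.
Near $0$ choose generators $\omega,\omega'$ of their log canonical bundles.
Then $g^*\omega'=\phi\,\omega$ for a rational function $\phi$ on $T$. The order
of $\phi$ at $0$ is the log discrepancy of the divisor $\X_0$ with respect to
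$(\X',\X'_0)$. So it is nonnegative, and by symmetry it is zero. The only
divisor of log discrepancy zero over $(\X',\X_0')$ is $\X_0'$.
\end{proof}

\subsection{Calabi--Yau complete intersections}\label{secCI}

Let $U=\bigoplus_kH^0(\P,D_k)$, and let $X$ be defined by
$f=(f_1,\dots,f_m)\in U$. Write $x^{(a)}$ for the coordinates of $\P^{n_a}$.
For $j\in J$ let $k(j)$ be the unique index with $c_{k(j)j}=2$.

The form $\mathcal F=\sum p_kf_k$ is a section of the very ample tautological
bundle on $\widehat Z=\P(\bigoplus\O(D_k))$. Since $c_{ki}=1$ for $i\in I$, the
variety $\widehat Z$ is a fibre product over $\prod_{a\notin I}\P^{n_a}$ of
$r+1$ bundles with fibre $\P^{m-1}$. Their coordinates are
$x^{(0)}=(p_1,\dots,p_m)$ and $x^{(i)}$ for $i\in I$, and $\mathcal F$ is
linear in each of these groups. The letters $u,v,w$ denote distinct elements of
$\{0\}\cup I$. Omitting the corresponding bundles gives smooth projective toric
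varieties $Z_u$, $Z_{uv}$ and $Z_{uvw}$. Following Cayley and \cite{Wang}, put
\[
X_u=\Big\{\frac{\partial\mathcal F}{\partial x^{(u)}}=0\Big\}\subset Z_u,\qquad
M_{uv}=\frac{\partial^2\mathcal F}{\partial x^{(u)}\partial x^{(v)}},\qquad
W_{uv}=\{\det M_{uv}=0\}\subset Z_{uv}.
\]
Thus $Z_0=\P$ and $X_0=X$. The $m$ equations of $X_u$ are sections of very
ample bundles, and they are arbitrary as $f$ varies. The same holds for the
entries of the $m\times m$ matrix $M_{uv}$. The classes of the equations of
$X_u$ add up to $-K_{Z_u}$. The fibres of $X_u$ and $X_v$ over a point of
$W_{uv}$ are the projectivized kernels of $M_{uv}$ and of its transpose.

For $i\in I$ let $E_k=\{p_k=0\}\subset X_i$, and let $e_k$ be the class of
$p_k$, so that $e_k-e_{k'}=D_{k'}-D_k$. Put $C_u=\Eff(Z_u)$. Explicitly,
\[
C_0=\cone(h_1,\dots,h_l),\qquad C_i=\cone(h_a\ (a\ne i);\ e_1,\dots,e_m).
\]

We use the Lefschetz theorem in the following form. Let $V$ be cut out by $m$
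ample divisors in a smooth projective variety $Z$, and have codimension $m$.
Then $H^q(Z,\Z)\to H^q(V,\Z)$ is bijective for $q<\dim V$ and injective for
$q=\dim V$. No smoothness of $V$ is needed, because $Z\setminus V$ is a union
of $m$ affine open sets.

\begin{lemma}\label{lemPic}
Suppose that $X_u$ has dimension $d$.
\begin{enumerate}
\item $\Pic(X_u)=\Pic(Z_u)$ has rank $l$. If $X_u$ is minimal, then
$\Cl(X_u)=\Pic(X_u)$.
\item If $u=0$, then $H^0(X,h_a)=H^0(\P,H_a)$. If $u=i\in I$, then
\[
H^0(X_i,e_k)=H^0(Z_i,e_k)=\textstyle\bigoplus_{k'}p_{k'}\,H^0(Z_{0i},D_{k'}-D_k).
\]
\end{enumerate}
In particular $C_u\subset\Eff(X_u)$.
\end{lemma}

\begin{proof}
(1) The Koszul complex and Kodaira vanishing give $H^1(\O_{X_u})=0$, so the
first claim follows from the Lefschetz theorem. A minimal $X_u$ is a local
complete intersection that is smooth in codimension two. By purity
\cite[X.3.4]{SGA2} its local index one covers are trivial. So every
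$\Q$-Cartier Weil divisor is Cartier.

(2) Twist the Koszul complex by the class in question. It suffices to show that
$H^{q-1}$ and $H^q$ of the $q$-th term vanish for $1\le q\le m$.

For $h_a$ and $q\geq2$ the summands are anti-ample. For $q=1$ they are the
$H_a-D_k$, which have no sections. By the K\"unneth formula, a nonzero $H^1$
would need $l=2$, $c_{ka}=1$, and another factor $\P^1$ on which $D_k$ has
degree $2$. The last condition forces $m=1$, and then $c_{ka}>1$.

For $e_k$ and $q=1$ the summands are pulled back from anti-ample bundles on
$Z_{0i}$. For $q\geq2$ they have degree $1-q$ on the fibres $\P^{m-1}$ of
$Z_i\to Z_{0i}$, so they have no cohomology.
\end{proof}

\begin{lemma}\label{lemFlop}
Suppose that $X_u$ is a $d$-dimensional variety with canonical singularities.
\begin{enumerate}
\item The same is true of $X_v$. Both map birationally onto $W_{uv}$, and
neither map is finite. Let $\varphi_{uv}\colon X_u\dashrightarrow X_v$ be the
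induced map.
\item If $X_u$ is minimal and $X_u\to W_{uv}$ is small, then $X_v$ is minimal
and $\varphi_{uv}$ is a flop. The cones $C_u$ and $\varphi_{uv}^*C_v$ lie on
opposite sides of their common facet $\Eff(Z_{uv})$. Moreover
$\varphi_{0i}^*e_k=e_{ik}$ whenever $\varphi_{0i}$ is such a flop.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fibres of $X_u\to W_{uv}$ are linear spaces and $X_u$ is not uniruled.
So $M_{uv}$ has corank one on a dense open subset of $W_{uv}$, and over this
subset both maps are isomorphisms. Over the other points the two maps have
fibres of equal dimension. Hence $X_v$ is an integral complete intersection of
dimension $d$, birational to $X_u$.

For a resolution $\mu\colon\widetilde X\to X_v$, the subsheaf
$\mu_*\omega_{\widetilde X}\subset\omega_{X_v}\simeq\O_{X_v}$ has a nonzero
section, so it is everything. Thus $X_v$ is normal and canonical. If either map
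were finite, it would be a homeomorphism. This is impossible, because
$b_2(W_{uv})=l-1$ by the Lefschetz theorem.

(2) Both maps are small. So $\Cl(X_v)$ has rank $l$, and $X_v$ is minimal. On
the corank one locus, the entries of the adjugate of $M_{uv}$ are the products
$x^{(u)}_\lambda x^{(v)}_{\lambda'}$, up to a common unit. So the classes of
$x^{(u)}_\lambda$ and $x^{(v)}_{\lambda'}$ add up to the class of a cofactor,
which comes from $Z_{uv}$. This gives the claim about the cones. For $M_{0i}$
it reads $\varphi_{0i}^*e_k+h_i=\sum_{k'\ne k}(D_{k'}-H_i)|_X$.
\end{proof}

\begin{proposition}[Theorem \ref{thmB}(a)]\label{propNef}
If $X$ has canonical singularities, then $\Nef(X)=C_0$. Every isomorphism
between two such varieties is induced by a unique element of $\Aut(\P)$, and
$\Aut(X)$ is finite.
\end{proposition}

\begin{proof}
For the first claim we show that the projection $\pi_a$ forgetting the $a$-th
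factor is not finite on $X$. This is clear if $n_a>m$, and it is Lemma
\ref{lemFlop} if $a\in I$. Let $a\in J$ and suppose that $\pi_a$ is finite.
Then it is a double cover of $\prod_{b\ne a}\P^{n_b}$, branched along an ample
divisor. The anti-invariant part of $H^2(X,\Q)$ is $H^2_c$ of a local system on
the complement of this divisor. It vanishes, because the complement is smooth
and affine of dimension $d\ge3$. So $b_2(X)=l-1$, a contradiction.

An isomorphism therefore permutes the $h_a$, and it extends uniquely to $\P$ by
Lemma \ref{lemPic}(2). So $\Aut(X)$ is a linear algebraic group. It is finite
since $X$ is not uniruled.
\end{proof}

Now let $X_u$ be minimal. If $u=0$ and $j\in J$, then $\pi_j$ has degree two,
and $\iota_j$ is its covering involution.

Suppose that $m=2$, $u=i\in I$ and $j\in J$, say with $k(j)=1$. Write
$f_k=x_0^{(i)}g_{k0}+x_1^{(i)}g_{k1}$. Then
\begin{equation}\label{eqXi}
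X_i=\{p_1g_{10}+p_2g_{20}=p_1g_{11}+p_2g_{21}=0\},\qquad
E_1\simeq\{g_{20}=g_{21}=0\}\subset Z_{0i}.
\end{equation}
The general fibre of $X_i\to Y:=\prod_{a\neq i,j}\P^{n_a}$ is a smooth curve of
genus one. Since $g_{20}$ and $g_{21}$ are linear on $\P^{n_j}=\P^2$, the
divisor $E_1$ has degree one on it. We let $\epsilon_{ij}$ be the inversion
with this origin.

To each of these maps we attach a facet of $C_u$, called its \emph{wall}:
\[
\varphi_{uv}:\ \Eff(Z_{uv}),\qquad \iota_j:\ \cone(h_a\mid a\ne j),\qquad
\epsilon_{ij}:\ \cone(e_{k(j)};\ h_a\mid a\ne i,j).
\]

\section{Computing \texorpdfstring{$\Aut(X)$}{Aut(X)}}\label{secAut}

Let $U^\circ\subset U$ be the open set of those $f$ for which $X$ is a
$d$-dimensional variety with canonical singularities. We first find a rather
singular member of $U^\circ$.

\begin{lemma}\label{lemDeg}
Fix $x\in\P$. After renumbering the $D_k$, there is $f^0\in U^\circ$ with
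$\operatorname{mult}_xf^0_k\ge\mu_k$ for all $k$, where $\mu$ is
$(1,\dots,1,2,2)$ or $(1,\dots,1,3)$. If $m\geq2$ and all the $D_k$ are equal,
the first choice is possible.
\end{lemma}

\begin{proof}
Let $\mathfrak n_a$ be the ideal of the fibre of $\P\to\P^{n_a}$ through $x$.
Assume that $\sum_ac_{ka}\ge\mu_k$. The sections of $D_k$ of multiplicity at
least $\mu_k$ at $x$ have base ideal
$\mathfrak b_k=\sum\prod_a\mathfrak n_a^{t_a}$, where the sum runs over
$0\le t_a\le c_{ka}$ with $\sum t_a=\mu_k$.

It suffices to show that $(\P,\mathfrak b_1\cdots\mathfrak b_m)$ is klt.
Indeed, for a general member $S$ of the first system, the pair
$(\P,S+\mathfrak b_2\cdots\mathfrak b_m)$ is then plt by Bertini's theorem on a
log resolution. So $S$ is normal, it is connected by ampleness, and
$(S,\mathfrak b_2\cdots\mathfrak b_m|_S)$ is klt. After $m$ such steps we reach
a Gorenstein klt variety, which is canonical.

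Consider a divisorial valuation with values $w_a$ on the $\mathfrak n_a$, and
put $A_t=\{a\mid w_a>t\}$. Its log discrepancy is at least
$\sum n_aw_a=\int_0^\infty\sum_{a\in A_t}n_a\,dt$. Its value on $\mathfrak b_k$
is $\int_0^\infty\max(0,\mu_k-\sum_{a\notin A_t}c_{ka})\,dt$. So it is enough
to have
\begin{equation}\label{eqKlt}
\sum_{a\in A}n_a>\sum_k\max\Big(0,\ \mu_k-\sum_{a\notin A}c_{ka}\Big)
\qquad\text{for all }\emptyset\ne A\subset\{1,\dots,l\}.
\end{equation}
For $A=\{1,\dots,l\}$ this says $d+m>m+2$, which holds. Let $A$ be a proper
subset from now on.

Take $m\ge2$ and $\mu=(1,\dots,1,2,2)$. Then \eqref{eqKlt} can fail only if $A$
is the complement of one index $b$, with $t:=\sum_{a\ne b}n_a\le2$ and
$c_{kb}=1$ for some $k$. In that case $n_b+1\ge m+2$, so the $D_k$ are not all
equal.

It remains to treat this case and the case $m=1$. Take $\mu=(1,\dots,1,3)$.
Then \eqref{eqKlt} says
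\[
\textstyle\sum_{a\in A}n_a+\sum_{a\notin A}c_{ma}\ge4.
\]
For $m=1$ the left side is at least $\sum n_a\geq4$. In the other case, number
the $D_k$ so that $c_{mb}$ is maximal. If $b\in A$, the left side is at least
$n_b+1\ge4$. If $b\notin A$, it is at least $c_{mb}+t$. Here $c_{mb}\ge2$, and
if $t=1$ then $m=2$, $n_b\ge4$ and $c_{mb}\ge3$. In all these cases
$\sum_a c_{ma}\ge3$, as required.
\end{proof}

\begin{proposition}[Theorem \ref{thmA}(a)]\label{propAut}
Let $X$ be general. Then $\Aut(X)$ is trivial. If all the $D_k$ are equal, then
$X\not\simeq X_i$ for every $i\in I$.
\end{proposition}

\begin{proof}
Let $u=0$, or let $u\in I$ with all the $D_k$ equal. Then $Z_u\simeq\P$, and by
Lemma \ref{lemFlop} the variety $X_u$ is a canonical complete intersection of
the same type as $X$ for every $f\in U^\circ$.

Let $\mathcal I\to U^\circ$ be the scheme of isomorphisms $Z_0\to Z_u$ carrying
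$X$ onto $X_u$. It is affine over $U^\circ$, with finite reduced fibres. It is
also proper. Indeed, by Lemma \ref{lemSep} a family of such isomorphisms over a
punctured curve extends to an isomorphism in codimension one of the total
spaces. This map permutes the classes $h_a$, so it is an isomorphism, and it
extends to the ambient spaces by Lemma \ref{lemPic}(2). Thus
$\mathcal I\to U^\circ$ is finite and unramified. Since $U^\circ$ is smooth,
every dominant component of $\mathcal I$ is \'etale and surjective over it.

Suppose that the proposition fails. Then on a neighbourhood of the point $f^0$
of Lemma \ref{lemDeg} there is a holomorphic family of isomorphisms
$g_f\colon X\to X_u$, different from the identity for general $f$. It gives an
isomorphism $g\colon\mathcal Y_0\to\mathcal Y_u$ between the total spaces over
this neighbourhood. These total spaces are smooth, and $g$ commutes with their
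projections $\pi$ to $U$.

At a point $(f,y)\in\mathcal Y_0$, the annihilator of the image of $d\pi$
consists of the functionals $\phi\mapsto\sum p_k\phi_k(y)$ with
$\sum p_k\,df_k(y)=0$. Its projectivization $\Sigma(f,y)$ is therefore a linear
subspace of the fibre of $\widehat Z\to Z_0$ over $y$, inside
$\widehat Z\subset\P(U^*)$. The same holds on $\mathcal Y_u$, with $Z_u$ in
place of $Z_0$. Clearly $\Sigma(g(f,y))=\Sigma(f,y)$.

If $u\neq0$, take $\mu=(1,\dots,1,2,2)$. Then $\Sigma(f^0,x)$ contains a line.
A line cannot lie in fibres of both $\widehat Z\to Z_0$ and
$\widehat Z\to Z_u$, so this is a contradiction.

Let $u=0$. A nonempty $\Sigma(f,y)$ determines $y$. Hence $g$ fixes every
critical point of $\pi$, and in particular it fixes $(f^0,x)$. We claim that
$dg$ is the identity on $\ker d\pi$ at this point.

Work in local coordinates and trivializations at $x$. Let $\xi$ be a vector
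with $df^0_k(\xi)=0$ for all $k$, and put $x_t=x+t\xi$. Then
$f_k^0(x_t)=O(t^2)$ for all $k$, and $df^0_m(x_t)=O(t^{\mu_m-1})$. By very
ampleness there is a holomorphic curve $\phi(t)\in U$ with
\[
\phi_k(t)=O(t^2)\ \ (k<m),\qquad \phi_m(t)=O(t^{\mu_m-1}),
\]
such that $f^0-\phi(t)$ vanishes at $x_t$ and its last entry is singular there.
So $(f^0-\phi(t),x_t)$ is a curve of critical points, and $dg$ fixes its
tangent vector $(-\phi'(0),\xi)$.

If $\mu_m=3$, then $\phi'(0)=0$. If $\mu_m=2$, then
$\phi'(0)=(0,\dots,0,\psi)$ with $\psi(x)=0$. In this case
$(f^0+t\phi'(0),x)$ is also a curve of critical points, because $f^0_{m-1}$ is
singular at $x$. In both cases $dg$ fixes $(0,\xi)$, which proves the claim.

Since $d\pi\circ dg=d\pi$, we get $(dg-1)^2=0$. But $g$ has finite order,
because $\mathcal I\to U^\circ$ is finite. So $dg=1$, and then $g$ is the
identity, a contradiction.
\end{proof}

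\section{Computing \texorpdfstring{$\Bir(X)$}{Bir(X)}}\label{secBir}

\subsection{Walls of the general member}

\begin{proposition}\label{propGen}
Let $X$ be general. Then every $X_u$ is smooth, every $\varphi_{uv}$ is a flop,
and the following hold.
\begin{enumerate}
\item The facets of $C_u$ that contain a big class are exactly the walls. A
face of codimension two contains a big class only if $m=2$ and the face is some
$\Eff(Z_{uvw})$.
\item Every class in $C_u$ is abundant.
\item No class on a wall is ample on a minimal model of $X_u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Smoothness follows from Bertini's theorem. The matrix $M_{uv}$ has corank $c$
in codimension at least $c^2$, and there the fibres have dimension $c-1$. So
$X_u\to W_{uv}$ is small.

The classes in $C_0$ are semiample. The face of $C_0$ omitting a set $A$ of
indices contains a big class exactly when $\sum_{a\in A}n_a\le m$. This gives
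(1) and (2) for $u=0$.

Let $u=i\in I$. The walls of the flops contain big classes. Two of them meet in
some $\Eff(Z_{ivw})$. If $m\geq3$ this face contains no big class, since the
fibres of $X_i\to Z_{ivw}$ have dimension at least $2(m-1)-m>0$. A big class on
a face makes both facets through that face contain a big class. So for (1) it
remains to examine the other facets, and the boundary of the walls of the
$\epsilon_{ij}$.

\smallskip
\emph{Step 1: proof of (1) and (2) for $m\ge3$.}
Let $\mathbb A=\prod_{a\notin I}\C^{n_a+1}$, and let $Q=(\P^{m-1})^r$ have
coordinates $x^{(v)}$ for $v\in(\{0\}\cup I)\setminus\{i\}$. The equations
$P_1,\dots,P_m$ of $X_i$ define $\widehat X\subset\mathbb A\times Q$. This is
the union of a torus torsor $\widehat X^\circ$ over $X_i$ and the subvarieties
$\Lambda_a=\{x^{(a)}=0\}$ for $a\notin I$. The latter have codimension
$n_a+1>m$ in $\mathbb A\times Q$. So $\widehat X$ is an integral complete
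intersection, and $\Lambda_a$ is a divisor on it exactly when $a\in J$.

Write $b(D)\in\Z^r$ for the multidegree of a class $D$ in the coordinates of
$Q$, and put
\[
R=\bigoplus_{b(D)\ge0}H^0(X_i,D)=\bigoplus_{b\ge0}H^0(\widehat X^\circ,\O_Q(b)).
\]
For $j\in J$ write $P_\lambda=\sum_\beta N_{\lambda\beta}\,x^{(j)}_\beta$, where
$N$ is an $m\times(m+1)$ matrix of homogeneous polynomials. Let $\delta_\beta$
be its signed maximal minors. By Cramer's rule
$\zeta_j=\delta_\beta/x^{(j)}_\beta$ does not depend on $\beta$, so it is
regular on $\widehat X\setminus\Lambda_j$. This is the unprojection variable of
Kustin and Miller \cite{KuM}; similar sections appear for hypersurfaces in
\cite{Ott} and \cite{ALU}. Its class is
\[
\deg\zeta_j=-K_{Z_i}-(m+1)h_j=\sum_ke_k+\sum_{a\ne i,j}(n_a+1)h_a\in C_i .
\]
We claim that $R$ is generated by the coordinates and the $\zeta_j$.

Consider a point of $\Lambda_j$ that lies on no other $\Lambda_a$ and where
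$p_k\ne0$ for some $k\ne k(j)$. Since $m\ge3$, the remaining points have
codimension at least two in $\Lambda_j$. At such a point $N$ takes all possible
values as $f$ varies. Hence, for general $f$, the matrix $N$ has rank $m$ on an
open set $\Lambda_j^\circ$ of such points whose complement in $\Lambda_j$ has
codimension at least two. Along $\Lambda_j^\circ$ the variety $\widehat X$ is
smooth, and $1/\zeta_j$ is a local equation of $\Lambda_j$. In particular
$\widehat X$ is normal.

Let $\sigma\in R$ be homogeneous, with a pole of order $t>0$ along $\Lambda_j$.
The restriction $\sigma\zeta_j^{-t}|_{\Lambda_j}$ is regular on
$\Lambda_j^\circ$. It is therefore a polynomial $\sigma_0$ in the coordinates
of $\Lambda_j$. Subtracting $\sigma_0\zeta_j^t$ lowers the pole order along
$\Lambda_j$ and creates no other poles. So we may assume that $\sigma$ is
regular on $\widehat X$.

Then $\sigma$ is a polynomial, by the Koszul complex, provided that
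$H^q(Q,\O(b-(q,\dots,q)))=0$ for $b\ge0$ and $1\le q\le m$. A nonzero group
would need $q=m$ and $q$ divisible by $m-1$, which is impossible for $m\ge3$.
This proves the claim.

So every rational effective class with $b\ge0$ lies in $C_i$. The walls of the
flops are the facets on which one entry of $b$ vanishes. The relative interior
of any other facet lies in $\{b>0\}$, so it contains no big class. This proves
(1).

For an integral class $D\in C_i$ and an ample $A$, finite generation of $R$
makes $\bigoplus_tH^0(tD+A)$ a finite module over the finitely generated
algebra $\bigoplus_tH^0(tD)$. Hence $\kappa_\sigma(D)=\kappa(D)$. This proves
(2), since abundance depends only on the support.

\smallskip
\emph{Step 2: proof of (1) and (2) for $m=2$.}
Let $D\in C_i$. Let $\ell$ be a linear form, nonnegative on $C_i$, that cuts
out the smallest face containing $D$. Then $D$ is a positive combination of all
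the generators of $C_i$ killed by $\ell$. If $\ell$ kills neither $e_1$ nor
$e_2$, then $D$ is semiample and comes from $Z_{0i}$. If $\ell=0$, then $D$ is
big. So assume $\ell\neq0$ and $\ell(e_1)=0$. Then
$S=\{a\ne i\mid\ell(h_a)>0\}$ is nonempty, and
\begin{equation}\label{eqEll}
\ell(e_2)=\textstyle\sum_{a\in S}(c_{1a}-c_{2a})\,\ell(h_a)\ge0 .
\end{equation}
Let $F$ be a general fibre of $X_i\to B:=\prod_{a\notin S\cup\{i\}}\P^{n_a}$.
It has dimension $\sum_{a\in S}n_a-1$. The class $D|_F$ is a combination of the
disjoint divisors $E_1|_F$ and $E_2|_F$. There are three cases.

(i) $c_{1a}=c_{2a}$ for all $a\in S$. Then $E_1|_F\sim E_2|_F$, so $D|_F$ is
semiample of Iitaka dimension at most one. If $S\cap I=\emptyset$, then
$n_a\geq3$ for $a\in S$, so $\dim F\ge2$ and $D$ is not big.

(ii) $S=\{j\}$ with $j\in J$. Then $k(j)=1$ and $D|_F$ is ample. The class $D$
is big and lies in the relative interior of the wall of $\epsilon_{ij}$.

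(iii) Otherwise, by \eqref{eqEll}, some $b\in S$ has $c_{1b}>c_{2b}$. By
\eqref{eqXi}, $E_1|_F$ is a smooth complete intersection of two ample divisors
in $\prod_{a\in S}\P^{n_a}$. It has positive dimension, so it is connected. If
$n_b\ge3$ it is fibred in Fano varieties, and if $n_b=2$ it is birational to
$\prod_{a\in S\setminus\{b\}}\P^{n_a}$. Thus it is covered by free rational
curves $\Xi$. By adjunction these satisfy $E_1\cdot\Xi<0=E_2\cdot\Xi$. If also
$\ell(e_2)=0$, then \eqref{eqEll} shows that the same applies to $E_2$. So for
each divisor $A$ the numbers $h^0(F,\lfloor tD\rfloor+A)$ are bounded. Hence
$\kappa_\sigma(D|_F)=0$, and $D$ is not big.

A facet that is not the wall of a flop contains some $e_k$ and has
$S\cap I=\emptyset$. By the three cases it contains a big class only if it is
the wall of some $\epsilon_{ij}$. A class on the relative boundary of that wall
either comes from $Y$ or falls under (iii). This proves (1).

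In all three cases $D|_F$ is abundant, and $D$ is the sum of an effective class
and the pullback of an ample class on $B$. The addition formulas (see
\cite[V.2.7]{Nak} for the first) give
\[
\kappa_\sigma(D)\le\kappa_\sigma(D|_F)+\dim B=\kappa(D|_F)+\dim B=\kappa(D).
\]
This proves (2).

\smallskip
\emph{Step 3: proof of (3).}
Let $D$ be a rational class on a wall. It suffices to find a curve $\Xi$ with
$D\cdot\Xi=0$ that misses the stable base locus of $D$. Indeed, suppose that
$D$ is ample on a minimal model $X'$. Then $X_u\dashrightarrow X'$ is a
morphism near $\Xi$ and contracts $\Xi$. This map is small and $X'$ is
$\Q$-factorial, so every divisor has degree zero on $\Xi$, which is absurd.

For the walls of $C_0$, and for the wall of $\varphi_{i0}$, the class $D$ is
semiample. The curve exists by Proposition \ref{propNef} and Lemma
\ref{lemFlop}.

For the wall of $\varphi_{iv}$ with $v\neq0$, the stable base locus lies in
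$\bigcup E_k$. The locus where $M_{iv}$ has corank at least two is nonempty by
Lemma \ref{lemFlop}. It has codimension four in $Z_{iv}$, and codimension at
least four in each divisor $\{p_k=0\}$. So there is a contracted line outside
these divisors.

For the wall of $\epsilon_{ij}$, with $k(j)=1$, we need a curve in a fibre of
$X_i\to Y$ that misses $E_1$. The variety
$\{g_{20}=g_{21}=0\}\subset Y\times\P^2$ is irreducible of dimension $d-1\geq2$
and birational to $Y$. The sections $g_{10}$ and $g_{11}$ are general and very
ample. So all four sections vanish at some point $(y,z)$ such that the linear
forms $g_{20}(y,\cdot)$ and $g_{21}(y,\cdot)$ are independent. These two forms
are local coordinates at $z$. Let $\Xi$ be the strict transform in $X_i$ of an
irreducible curve in $W_{0i}\cap(\{y\}\times\P^2)$. It can meet $E_1$ only over
$z$. But by \eqref{eqXi} the function
$|p_2/p_1|=\|(g_{10},g_{11})\|/\|(g_{20},g_{21})\|$ is bounded on $\Xi$ near
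$z$. So $\Xi\cap E_1=\emptyset$.
\end{proof}

\subsection{Walls of an arbitrary member}

From now on $X$ is any minimal member. By Lemma \ref{lemFlop}, $X_u$ is minimal
for every $u\in G$. Let $\Omega$ be the interior of the movable cone, which we
transport from one minimal model to another by pullback.

Let $T$ be an affine open subset of a general line in $U$ through $f$. Denote
the point $f$ by $0$, and assume that all other points of $T$ are general. Fix
$u\in G$, and let $\X\to T$ be the family of the varieties $X_u$. The total
space $\X$ is klt, with $K_\X\sim0$. Its fibres are prime principal divisors,
and the Picard group of the generic fibre embeds in that of a smooth fibre.
Hence $\Cl(\X)=\Pic(Z_u)=\Pic(\X_t)$ for all $t$.

The next lemma is of a known type; compare \cite{KM92} and \cite{dFH}.

\begin{lemma}\label{lemDef}
Let $X_u\dashrightarrow X'$ be a minimal model. After shrinking $T$ around $0$,
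it is the central fibre of a small $\Q$-factorial modification
$\X\dashrightarrow\X'$ over $T$. Strict transform of classes commutes with
restriction to the central fibre.
\end{lemma}

\begin{proof}
Use induction on the number of flops. Suppose that $\X'$ has been constructed,
and let $X'\to V\leftarrow X''$ be a flop. Choose very ample divisors
$A_1,\dots,A_{l-1}$ on $V$ that span $N^1(V)_\R$. After taking multiples, their
pullbacks extend to line bundles on $\X'$. By Kawamata--Viehweg vanishing on
$X'$, all sections of positive combinations of these pullbacks extend near $0$.
So $X'\to V$ extends to a small contraction $\X'\to\mathcal V$, and each $A_t$
extends to a $\Q$-Cartier class on $\mathcal V$.

Let $A$ be a class that is ample on $X''$, and let $\X''$ be its ample model
over $\mathcal V$ \cite{BCHM}. It is small over $\mathcal V$. It is
$\Q$-factorial, because $A$ and the $A_t$ span its class group over $\Q$. The
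pair $(\X'',\X''_0)$ is crepant to the plt pair $(\X',X')$. So $\X''_0$ is
normal and crepant over $V$. As $V$ is terminal, $\X_0''\to V$ is small.

Thus $\X'\dashrightarrow\X''$ is an isomorphism near an open subset whose
complement has codimension at least two in both central fibres. So strict
transform commutes with restriction. In particular $A$ is ample on $\X''_0$
over $V$, and $\X_0''=X''$.
\end{proof}

\begin{corollary}\label{corDef}
For very general $t\in T$ we have $\Omega\subset\BBig(\X_t)$. No wall of $C_u$
meets the ample cone of a minimal model of $X$.
\end{corollary}

\begin{proof}
By Lemma \ref{lemDef}, a rational class that is ample on a minimal model of $X$
is ample on a minimal model of $\X_t$ for general $t$. There are countably many
such classes, and $\Omega$ lies in the cone they generate. The second claim
follows from Proposition \ref{propGen}(3).
\end{proof}

\begin{lemma}\label{lemInv}
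Let $\tau$ be one of the involutions $\iota_j$ or $\epsilon_{ij}$ of $X_u$, and
let $\Phi$ be its wall. The following are equivalent: $\tau^*\ne1$; the map
$\tau$ is not biregular; $\Phi$ meets $\Omega$. If they hold, then $\tau^*$ is
a reflection fixing $\Phi$.
\end{lemma}

\begin{proof}
Suppose that $\tau^*\ne1$. We first show that $\tau^*$ fixes $\Phi$ pointwise.
This is clear for $\iota_j$. For $\epsilon_{ij}$, let $E'$ be the component of
$E_{k(j)}$ that dominates $Y$. Then $\tau^*$ is a reflection in the hyperplane
spanned by $E'$ and $N^1(Y)$. So it suffices to show that every prime divisor
$V$ not dominating $Y$ has its class in $N^1(Y)_\Q$.

Suppose that some $V$ does not. Then $\tau(V)\ne V$. The class of $V+\tau(V)$
is invariant and has degree zero on the general fibre, so it lies in
$N^1(Y)_\Q$. Hence $V+\tau(V)$ is the pullback of a multiple of a prime divisor
of $Y$. Over the generic point of that divisor, $X_i$ is a regular relatively
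minimal elliptic surface whose closed fibre has components $V$ and $\tau(V)$.
There $\tau$ is biregular and fixes the section $E'$, which meets exactly one
component. So $\tau(V)=V$, a contradiction.

Now let $A$ be ample. The class $A+\tau^*A$ lies in $\Omega$ and in the span of
$\Phi$. By Proposition \ref{propGen}(1), the relative interior of $\Phi$ is big
on a general $\X_t$, and its relative boundary is not. By convexity and
Corollary \ref{corDef}, we get $A+\tau^*A\in\Phi$. So $\Phi$ meets $\Omega$.
Also $\tau$ is not biregular, since otherwise this class would be ample,
contrary to Corollary \ref{corDef}.

If $\tau$ is not biregular, then clearly $\tau^*\neq1$.

Finally suppose that $\Phi$ meets $\Omega$. The construction of $\tau$ works
over $T$, and near $0$ it gives a pseudo-automorphism $\widehat\tau$ of $\X$
that restricts to $\tau$. On a general fibre $\widehat\tau$ acts nontrivially
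on $N^1$, since otherwise it would induce a nontrivial automorphism of a
general $X$, contrary to Proposition \ref{propAut}. By the first two
paragraphs, $\widehat\tau$ acts on $\Cl(\X)$ as a reflection $\rho$ fixing
$\Phi$.

Near a point of $\Phi\cap\Omega$ choose a rational class $D\ne\rho D$ such that
$D$ and $\rho D$ are ample on minimal models $X'$ and $X''$. With the notation
of Lemma \ref{lemDef}, $\widehat\tau\colon\X''\dashrightarrow\X'$ is small and
matches relatively ample classes. So it is an isomorphism near $0$. Restricting
to the central fibres gives $\tau^*D=\rho D\ne D$.
\end{proof}

The wall of $\varphi_{uv}$ meets $\Omega$ exactly when $\varphi_{uv}$ is a
flop. Indeed, if it is a flop, an ample class of $Z_{uv}$ is interior to the
union of the two nef cones. If it is not, the contracted lines sweep out a
divisor, so $\Mov(X_u)$ lies on one side of the wall.

We call the flops along the edges of $G$, and the $\nu$ involutions that are
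not biregular, the \emph{links}. Combining Proposition \ref{propGen}(1),
Corollary \ref{corDef} and Lemmas \ref{lemFlop} and \ref{lemInv}, we obtain the
following for every $u\in G$.
\begin{enumerate}
\item[(W1)] Each facet of $C_u$ that meets $\Omega$ is the wall of exactly one
link $\lambda\colon X_u\dashrightarrow X_{u'}$, and the wall of every link
meets $\Omega$. The cone $\lambda^*C_{u'}$ has the same facet and lies on the
other side of it.
\item[(W2)] A face of $C_u$ of codimension two meets $\Omega$ only if $m=2$ and
it is some $\Eff(Z_{uvw})$.
\end{enumerate}
Suppose that $X$ is general. Then $G$ is the complete graph. By Proposition
\ref{propAut} and Lemma \ref{lemInv}, all the involutions are links. In this
case (W1) and (W2) also hold with $\BBig(X)$ in place of $\Omega$.

\subsection{Galleries}

Suppose that $m=2$ and that $\Eff(Z_{uvw})$ meets $\Omega$. Then all the walls
containing it meet $\Omega$, so $uvw$ is a triangle of $G$. Modulo the span of
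this face, $C_u$ is generated by the classes $y_v,y_w$ of $x^{(v)},x^{(w)}$.
The cofactors of $M_{uv}$ have class $y_w$ modulo this span, so
$\varphi_{uv}^*y_u=y_w-y_v$. Going twice around the triangle, we therefore meet
the six cones with successive rays
\[
y_v,\quad y_w,\quad y_w-y_v,\quad -y_v,\quad -y_w,\quad y_v-y_w .
\]
They surround the face exactly once. Moreover, for every triangle of $G$,
\begin{equation}\label{eqHex}
(\varphi_{wu}\circ\varphi_{vw}\circ\varphi_{uv})^2=\mathrm{id},
\end{equation}
because the map in brackets commutes with the projection $X_u\to Z_{uvw}$,
which has degree two.

A \emph{gallery} is a sequence of composable links starting at $X_0$. If its
composite is $\alpha\colon X\dashrightarrow X_u$, its \emph{tile} is
$\alpha^*C_u$. Two galleries are \emph{equivalent} if they are related by
cancelling a link against its inverse and, for $m=2$, by the relations
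\eqref{eqHex}. Equivalent galleries have the same composite and the same tile.
The classes of galleries ending at $X_0$ form the group
$\pi(G)*(\Z/2\Z)^{*\nu}$, which maps onto $\Gamma$.

The following is a version of Poincar\'e's polyhedron theorem.

\begin{proposition}\label{propTile}
Let $\Omega'=\Omega$, or let $X$ be general and $\Omega'=\BBig(X)$. The tiles
cover $\Omega'$. Two galleries whose tiles have a common interior point in
$\Omega'$ are equivalent.
\end{proposition}

\begin{proof}
Let $K$ be a rational polyhedral cone with $K\setminus\{0\}\subset\Omega'$,
whose interior meets that of $C_0$. Every tile is a $\Gamma$-translate of one
of the cones $\alpha_u^*C_u\subset\Eff(X)$. Apply Theorem \ref{thmLoo}(1) to
$\BBig(X)$. It shows that the facets of tiles that meet the interior of $K$
span only finitely many hyperplanes. These cut the interior of $K$ into open
cells, and each cell is either contained in a given tile or disjoint from it.

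Suppose that the tile of a gallery contains a cell $c$, and let $c'$ be an
adjacent cell. We transport the gallery to $c'$ as follows. If the tile
contains $c'$, keep the gallery. Otherwise $c$ and $c'$ are separated by a
facet of the tile, and we append the link given by (W1). The tile of the new
gallery contains $c'$. Transporting back gives a gallery equivalent to the
original one.

Now transport around a stratum of codimension two of the arrangement. The
stratum lies in the interior of the tile, in the relative interior of a facet,
or in a face of codimension two. Accordingly we append nothing, a link and its
inverse, or, by (W2), a word \eqref{eqHex}. So the class of the gallery does
not change.

The interior of $K$ is convex, so such loops generate all closed chains of
adjacent cells. Starting with the empty gallery on a cell in $C_0$, we thus
attach to every cell $c$ a well-defined class $\alpha(c)$ whose tile contains
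$c$. As $K$ is arbitrary, the tiles cover $\Omega'$.

Finally, take two galleries and a point of $\Omega'$ interior to both tiles.
Choose $K$ so large that its interior contains this point and meets every wall
crossed by either gallery. This is possible by (W1). Let $c$ be a cell
contained in both tiles. Since tiles are convex, each of the two galleries is
obtained by transport along a chain of cells ending at $c$. So both are
equivalent to $\alpha(c)$.
\end{proof}

\begin{lemma}\label{lemUnb}
Suppose that the $D_k$ are not all equal, and let $u\in G$ with $u\neq0$. Then
no birational map $\theta\colon X_u\dashrightarrow X$ satisfies
$\theta^*C_0\subset C_u$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ exists. By Lemma \ref{lemPic}, for each $i\in I$ the
class $\theta^*h_i$ is a primitive integral class in $C_u$ with $h^0=m$. For
$b\notin I$ the class $h_b$ is preserved by all the flops, so on $X_u$ it has
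$h^0=n_b+1>m$. If $e_k$ spans an extremal ray of $C_u$, then $D_{k'}-D_k$ is
effective only when it is zero. In that case Lemma \ref{lemPic}(2) gives
$h^0(X_u,e_k)=\#\{k'\mid D_{k'}=D_k\}<m$.

If $l=2$, then $C_u$ is generated by a lattice basis $h_b,e_k$ with
$b\notin I$. A primitive class in $C_u$ is either $e_k$, or $h_b$ plus an
effective divisor. So none has $h^0=m$.

Let $l\ge3$. Some factor has $n_b\geq m$, so the general fibre $F$ of
$X\to\P^{n_i}$ has dimension at least $m-1$. For $m=2$ it has dimension $d-1$.
In both cases $\dim F\ge2$, so the classes $h_a|_F$ with $a\ne i$ are
independent by the Lefschetz theorem. If $h_i$ is a sum of two effective
classes, both restrict to zero on $F$, so both are multiples of $h_i$. Thus
$h_i$ is extremal in $\Eff(X)$, and $\theta^*h_i$ is an extremal generator of
$C_u$. By the count of sections it is $h_{i'}$ for some
$i'\in I\setminus\{u\}$. But the $r$ classes $\theta^*h_i$ are distinct, a
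contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmB}(b) and \ref{thmA}(b)]
A gallery ending at $X_0$ whose composite is the identity has tile $C_0$. By
Proposition \ref{propTile} it is equivalent to the empty gallery. Hence
$\Gamma\simeq\pi(G)*(\Z/2\Z)^{*\nu}$.

Let $g\in\Bir(X)$. The interior of $g^*C_0$ is the ample cone of a minimal
model. By (W1) and Corollary \ref{corDef} it meets no facet of any tile. So
$g^*C_0$ lies in the tile of a gallery, which is unique up to equivalence.
Write the composite of this gallery as $\alpha_u\circ\gamma$ with
$\gamma\in\Gamma$, and put $\theta=g\circ(\alpha_u\circ\gamma)^{-1}$. Then
$\theta^*C_0\subset C_u$. By Lemma \ref{lemUnb}, either $u=0$ or all the $D_k$
are equal. In both cases $C_u=\Nef(X_u)$, so $\theta$ is an isomorphism.
Conversely, in any such factorization of $g$, the tile $\gamma^*\alpha_u^*C_u$
contains $g^*C_0$. This gives uniqueness.

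If $X$ is general, then $\Bir(X)=\Gamma$ by Proposition \ref{propAut}. The
graph $G$ is complete on $r+1$ vertices. So $\pi_1(G,0)$ is free on the
$\binom r2$ triangles $t_{ab}$ through $0$, and for $m=2$ we get
$\pi(G)=\Delta_r$. Finally $\nu=s$ if $m\ne2$, and $\nu=s+rs$ if $m=2$.
\end{proof}

\section{Movable cone of \texorpdfstring{$X$}{X}}\label{secMov}

As in the last proof, the nef cone of every minimal model of $X$ lies in a
single tile.

\begin{proposition}\label{propFin}
For $u\in G$, the cone $C_u$ contains only finitely many nef cones of minimal
models, and they are rational polyhedral.
\end{proposition}

\begin{proof}
Let $\X\to T$ be the family of Section \ref{secBir}. The generators of $C_u$
are classes of coordinate divisors on $\X$. Small multiples of these divisors
span a rational polytope of klt boundaries. Its members are abundant on a
general fibre by Proposition \ref{propGen}(2). By Theorem \ref{thmMMP}, $C_u$
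is a finite union of full-dimensional rational polyhedral cones such that the
ample model over $T$ is constant on the interior of each.

Suppose that the interior of one of these cones contains a class that is ample
on a minimal model $X'$. Near $0$, the corresponding ample model is the variety
$\X'$ of Lemma \ref{lemDef}. So the whole interior of this cone is ample on
$X'$. Hence each nef cone in $C_u$ is a union of some of these finitely many
cones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(c)]
By Proposition \ref{propFin}, the nef cones of the minimal models are rational
polyhedral and fall into finitely many $\Gamma$-orbits. They lie in tiles, so
they lie in $\Mov^e(X)$. In particular there are finitely many minimal models
up to isomorphism.

Let $D\in\Mov^e(X)$, and let $A$ be ample. Choose a rational polyhedral cone
$K\subset\Eff(X)$ containing $A$ and $D$. By Theorem \ref{thmLoo}(1), applied
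to $\BBig(X)$, the nef cones cut out only finitely many closed subsets of $K$.
These cover the segment $[A,D)\subset\Omega$, so one of them contains $D$.

Thus $\Mov^e(X)=\Gamma\cdot K'$, where $K'$ is the convex hull of finitely many
nef cones. Theorem \ref{thmLoo}(2), applied to $\Omega$ and $\Bir(X)$, gives
Conjecture \ref{conj}(b). Applied to the ample cone and $\Aut(X)$, it gives
Conjecture \ref{conj}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(c)]
We first show that $\Pi=C_0\cup\bigcup_{i\in I}\varphi_{0i}^*C_i$. By Lemma
\ref{lemFlop}, the cone $\varphi_{0i}^*C_i$ is generated by the $h_a$ with
$a\ne i$ and the $e_{ik}$. The coefficient of $h_i$ in $e_{ik}$ is $-1$, and
the other coefficients are at least $m-1\geq 1$. So $e_{ik}+e_{i'k'}\in C_0$
for $i\ne i'$, and $e_{ik}+h_i$ is a nonnegative combination of the $h_a$ with
$a\neq i$. Using these relations, we can rewrite any element of $\Pi$ as an
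element of $C_0$ or of a single $\varphi_{0i}^*C_i$.

Every gallery is equivalent to a unique class of galleries ending at $X_0$,
followed by at most one flop $\varphi_{0i}$. By Proposition \ref{propTile}, the
translates of $\Pi$ under $\Bir(X)=\Gamma$ therefore cover $\BBig(X)$ and have
disjoint interiors. By Theorem \ref{thmLoo}(2) they cover $\BBig(X)^+$. Since
$\Pi\subset\Eff(X)\subset\BBig(X)^+$, their union is $\Eff(X)$.

Hence $\Pi\cap\Mov(X)$ is a fundamental domain on $\Mov^e(X)$. It is the
closure of its interior, so it is the union of the nef cones contained in
$\Pi$. By Proposition \ref{propFin} and convexity, it is rational polyhedral.
\end{proof}

\begin{remark}
For general $X$ and $m\ge3$ this last cone is explicit as well. With the
notation of Step 1 of Proposition \ref{propGen},
\[
C_i\cap\Mov(X_i)=\bigcap_{k=1}^m\cone\big(h_a\ (a\ne i);\ e_{k'}\ (k'\ne k);\
\deg\zeta_j\ (j\in J)\big).
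\]
Indeed, only the prime divisors $E_k$ can lie in the stable base locus of a
class in $C_i$. Among the generators of $R$, only $p_k$ vanishes on $E_k$. For
if $\zeta_j$ did, then $\zeta_j/p_k\in R$ would have leading coefficient
$1/p_k$ along $\Lambda_j$, which is not a polynomial.
\end{remark}

\section{Application: Calabi--Yau threefolds}\label{secApp}

By Theorem \ref{thmA}, the birational automorphism group of the general member
depends only on the ambient space and on $m$. In dimension three we obtain the
following complete list.

\begin{corollary}
The birational automorphism group of a general Calabi--Yau threefold cut out by
$m$ ample divisors in $\P^{n_1}\times\dots\times\P^{n_l}$, $l\geq2$, is as
follows.
\[
\begin{array}{c|l|l||c|l|l}
m&(n_a)&\Bir(X)&m&(n_a)&\Bir(X)\\ \hline
1&(1,1,1,1)&(\Z/2\Z)^{*4}&2&(2,3)&\Z/2\Z\\
1&(1,1,2)&(\Z/2\Z)^{*2}&2&(1,4)&1\\
1&(1,3)&\Z/2\Z&3&(2,2,2)&\Z^{*3}\\
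1&(2,2)&1&3&(3,3)&(\Z/2\Z)^{*2}\\
2&(1,1,1,1,1)&\Delta_5&3&(2,4)&1\\
2&(1,1,1,2)&\Delta_3*(\Z/2\Z)^{*4}&4&(3,4)&\Z/2\Z\\
2&(1,2,2)&(\Z/2\Z)^{*4}&5&(4,4)&\Z\\
2&(1,1,3)&\Z/2\Z&&&
\end{array}
\]
\end{corollary}

\begin{proof}
These are all the solutions of $\sum n_a=m+3$ with $n_a\ge\max(1,m-1)$. Apply
Theorem \ref{thmA}(b).
\end{proof}

The group $\Delta_3$ is $\Z^2\rtimes\Z/2\Z$, which is not virtually free. So
for $m=2$ the group $\Bir(X)$ need not be a free product of cyclic groups, in
contrast with the cases computed in \cite{Yan} and \cite{HSY}.

\begin{remark}
We do not treat complete intersections of divisors that are only nef, and
Theorem \ref{thmA} fails for them. Schoen's threefold, of multidegrees
$(1,3,0)$ and $(1,0,3)$ in $\P^1\times\P^2\times\P^2$, has Picard number $19$
and an infinite automorphism group. The assumption $d\geq3$ is also needed,
since on a K3 surface the involutions $\iota_j$ are biregular.
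\end{remark}

\end{document}
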